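# Ramanujan 2-lift towers from Eisenstein integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For primes $p\equiv1\pmod{17}$, Kharlampovich, Pak and Vdovina constructed strongly explicit towers of 2-lifts consisting of non-bipartite $(p+1)$-regular Ramanujan graphs on $2^n$ vertices. Their proof uses Eichler's mass formula, the Jacquet–Langlands correspondence and the Ramanujan–Petersson theorem for Hilbert modular forms. We give a short proof that uses none of these and works for every prime $p\ge5$. The edges are given by Möbius maps with Eisenstein integer coefficients. The eigenvalue bound comes from a single theta series and the classical coefficient bound for cusp forms of weight 2.

## 1. Introduction

We use the conventions of [KPV]. A $d$-regular labelled graph on $V$ is a list of permutations $f_1,\dots,f_d$ of $V$, together with an involution $j\mapsto j^*$ such that $f_{j^*}=f_j^{-1}$. Loops, half-loops and multiple edges are allowed. The adjacency operator $(Ah)(v)=\sum_jh(f_j(v))$ is symmetric. A label-preserving cover is a surjection, between graphs with the same labels and involution, that commutes with every $f_j$. In a two-sheeted cover, or *2-lift*, the *lift bit* of an edge records whether its two lifts are straight or crossed.

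**Theorem.** *For every prime $p\ge5$ there is a deterministically specified family of graphs $(G_n)_{n\ge1}$ with the following properties.*

1. *$G_n$ has vertex set $\mathbb Z/2^n\mathbb Z$ and is $(p+1)$-regular.*
2. *Every adjacency eigenvalue on the functions of sum zero satisfies $|\lambda|\le2\sqrt p$. In particular, $G_n$ is a connected, non-bipartite Ramanujan graph.*
3. *Reduction modulo $2^n$ is a label-preserving two-sheeted cover $G_{n+1}\to G_n$.*
4. *A neighbor or a lift bit can be computed deterministically in $O_p(n^2)$ bit operations.*

### Previous work

Ramanujan graphs were first constructed by Lubotzky, Phillips and Sarnak [LPS] and by Margulis [Ma]. Bilu and Linial [BL] proposed building them by iterated 2-lifts. Marcus, Spielman and Srivastava [MSS] proved that bipartite Ramanujan towers of 2-lifts exist, and such lifts can now be found in time polynomial in the number of vertices [JSS, Xu]. The general automorphic theory of congruence quotients also gives Ramanujan towers; see [Lu, Ch. 7] and Glasner [Gl]. Kharlampovich and Vdovina [KV] proved that the cubic Bellaterra tower is Ramanujan.

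The theorem above, with $p\equiv1\pmod{17}$ and running time $O_p(n^3)$, is the main theorem of Kharlampovich, Pak and Vdovina [KPV, Theorem 1.1]. Theirs is the only earlier proof we know.

### What is new

Our contribution is a simpler construction and proof. The wider range of primes and the better running time are by-products. We construct a different family from that of [KPV], and we use no result of that paper and no earlier theorem about Ramanujan graphs.

| Step | In [KPV] | Here |
|---|---|---|
| Setting | Quaternion orders over $\mathbb Q(\sqrt{17})$; units and narrow class group of the field | $2\times2$ matrices of Eisenstein integers |
| $2^n$ vertices | Ideal classes, mass formula, a zeta value, idelic double cosets | A chain of additive subgroups, each of index 2 in the previous one |
| $p+1$ generators | Class number one, local–global principle for lattices | Division with remainder |
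| Passage to modular forms | Jacquet–Langlands correspondence | One theta series |
| Eigenvalue bound | Blasius's theorem on Hilbert modular forms | The classical bound in weight 2 |
| Neighbor query | Hensel lifting of 2-adic constants, then modular division | Modular division |

Several ideas are borrowed. The use of theta coefficients at powers of $p$ is from [LPS]. The factorization argument is Hurwitz's, applied to a different ring. Möbius maps congruent to the identity modulo 2 are used in [KV, KPV].

Two choices make the proof short. First, we let the matrices act on a rank-two module and interleave the bits of its two coordinates, so no 2-adic splitting is needed. Second, we weight the theta series by the eigenfunction itself. A change of variables then shows that it is a cusp form, so there is no Eisenstein series to identify and no separate proof of connectedness.

### The two quoted facts

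Write $e(\tau)=e^{2\pi i\tau}$. Beyond basic algebra and analysis, we use only the two classical facts on which [LPS, §4] rests.

**Fact A** (Hecke, Schoeneberg; see [Mi, §4.9] or [Sh2, §2]). *Let $Q$ be a positive definite quadratic form in four variables with integer coefficients. Let $\phi:\mathbb Z^4\to\mathbb C$ be periodic modulo some positive integer. Then $\sum_{x\in\mathbb Z^4}\phi(x)e(Q(x)\tau)$ is a holomorphic modular form of weight 2 for some congruence subgroup of $\mathrm{SL}_2(\mathbb Z)$.*

**Fact B** (Eichler, Shimura, Igusa [Ei, Sh1, Ig]; see also [De, Théorème 8.2] and [Mi, §§4.5–4.6]). *If $\sum_{m\ge1}C(m)e(m\tau)$ is a cusp form of weight 2 for a congruence subgroup of $\mathrm{SL}_2(\mathbb Z)$, then $C(m)=O(m^{1/2+\varepsilon})$ for every $\varepsilon>0$. The implied constant depends on the form and on $\varepsilon$.*

Fact B is the one deep input. It is the classical case, over $\mathbb Q$ and in weight 2, of the Ramanujan–Petersson theorem that [KPV] needs over a real quadratic field.

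## 2. The tower

Let $\omega=e^{2\pi i/3}$ and $R=\mathbb Z[\omega]$. For $a,b\in\mathbb C$ put
$$
[a,b]=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\qquad
[a,b]^*=[\bar a,-b],\qquad
N([a,b])=\det[a,b]=|a|^2+|b|^2 .
$$
These matrices are the real quaternions, and $xx^*=x^*x=N(x)$. Define
$$
\mathcal O=\{[a,b]:a,b\in R\},\qquad M=1+2\mathcal O,\qquad M(m)=\{x\in M:N(x)=m\}.
$$
The ring $\mathcal O$ is additively $\mathbb Z^4$, and $N$ is a positive definite quadratic form on it with integer coefficients. The set $M$ is closed under multiplication, negation and $*$.

**Vertices.** Let $\mathbb Z_{(2)}$ be the ring of rationals with odd denominator. Put
$$
(w_0,w_1,w_2,\dots)=(2,\ 2\omega,\ 4,\ 4\omega,\ 8,\ 8\omega,\dots),\qquad
L_n=\mathbb Z_{(2)}w_n+\mathbb Z_{(2)}w_{n+1},\qquad V_n=L_0/L_n .
$$
Thus $L_0=2\mathbb Z_{(2)}[\omega]$ and $L_{2k}=2^kL_0$. Since $w_{n+2}=2w_n$, the group $L_n/L_{n+1}$ has order 2 and is generated by $w_n$. We can therefore identify the sets $\mathbb Z/2^n\mathbb Z$ and $V_n$ by
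$$
\sum_{i<n}\delta_i2^i\ \longleftrightarrow\ \sum_{i<n}\delta_iw_i+L_n,\qquad \delta_i\in\{0,1\}. \tag{1}
$$
The projection $V_{n+1}\to V_n$ then becomes reduction modulo $2^n$.

**Lemma 1.** *The formula*
$$
[a,b]\cdot t=\frac{at+b}{\bar a-\bar b\,t} \tag{2}
$$
*defines an action of $M$ by permutations of $L_0$, which descends to every $V_n$. Odd integers act trivially, and $x^*$ acts as the inverse of $x$. The action of $x$ on $V_n$ depends only on $x$ modulo $2^{n+1}\mathcal O$.*

*Proof.* The set $1+L_0$ is a multiplicative group, because for $u\in1+L_0$ we have $u^{-1}=\bar u/|u|^2$, where $|u|^2$ is a quotient of odd integers. Multiplication by this group preserves $L_n$, since with $k=\lfloor n/2\rfloor$,
$$
L_0L_n\subseteq L_0L_{2k}\subseteq L_{2k+2}\subseteq L_n .
$$
Let $x=[a,b]\in M$ and $t,t'\in L_0$. The numerator in (2) lies in $L_0$ and the denominator lies in $1+L_0$, so $x\cdot t\in L_0$. Moreover,
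$$
x\cdot t-x\cdot t'=\frac{N(x)}{(\bar a-\bar bt)(\bar a-\bar bt')}\,(t-t'),
$$
and the fraction lies in $1+L_0$. So $x$ respects congruence modulo $L_n$.

Möbius maps compose as their matrices multiply, and scalars act trivially. Hence this is an action, and $x^*$ inverts $x$. Finally, changing $a$ and $b$ by elements of the ideal $L_{2n}=2^{n+1}\mathbb Z_{(2)}[\omega]$ changes $x\cdot t$ by an element of that ideal, which is contained in $L_n$. ∎

**Edges.** Fix a prime $p\ge5$. Let $S=\{s_1,s_2,\dots\}$ contain one element from each pair $\pm s$ in $M(p)$. Use the lexicographic order on $\mathbb Z^4$ to choose these elements and to list them. Define $G_n$ on $V_n$ by
$$
f_j(v)=s_j\cdot v,
$$
and define $j^*$ by $s_{j^*}=\pm s_j^*$.

For example, when $p=5$ the six maps are $t\mapsto(t+2u)/(1-2\bar ut)$ with $u^6=1$.

**Proof of part 3.** The same maps of $L_0$ define every level. So the two-to-one projection $V_{n+1}\to V_n$ commutes with each $f_j$.

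To read off the lift bit, take $0\le v<2^n$ and write its $j$th neighbor in $G_{n+1}$ as
$$
v'+\beta\,2^n,\qquad 0\le v'<2^n,\quad \beta\in\{0,1\}. \tag{3}
$$
Then $v'$ is its $j$th neighbor in $G_n$. By injectivity, $v+2^n$ is sent to $v'+(1-\beta)2^n$. Thus $\beta$ is the lift bit of $(v,j)$, and the inverse map gives the same bit for the reverse edge $(v',j^*)$. ∎

## 3. Factorization

The next lemma proves part 1 and supplies the recurrence used for part 2.

**Lemma 2.** *We have $M(1)=\{\pm1\}$ and $|S|=p+1$. If $z\in M$ and $p\mid N(z)$, then the number of factorizations $z=sx$ with $s\in S$ and $x\in M$ is $p+1$ when $z\in p\mathcal O$, and $1$ otherwise.*

*Proof.* If $u\in M(1)$, then $u\pm1\in2\mathcal O$ and $N(u+1)+N(u-1)=4$. Both norms are multiples of 4, so one of them vanishes and $u=\pm1$.

*Division with remainder.* Every complex number is within $1/\sqrt3$ of a point of $R$. Given $x,s\in\mathcal O$ with $s\ne0$, round both complex coordinates of $s^{-1}x$ to obtain $y\in\mathcal O$ with $N(s^{-1}x-y)\le2/3$. Then
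$$
x=sy+u,\qquad N(u)\le\tfrac23N(s). \tag{4}
$$
So every nonzero right ideal is $s\mathcal O$, where $s$ is a nonzero element of least norm in the ideal. Its index is $N(s)^2$, because multiplication by $s$ scales lengths in four-dimensional space by $N(s)^{1/2}$.

*Normalizing generators.* Suppose $x\in\mathcal O$ has norm $p$. Applying (4) with $s=2$ gives $x=2y+u$, where $N(u)$ is odd and at most $8/3$. Hence $N(u)=1$, and $xu^*=1+2yu^*\in M(p)$ also generates $x\mathcal O$. If $s,s'\in M(p)$ generate the same right ideal, then $s'=su$ with $N(u)=1$. Reducing modulo 2 gives $u\in M$, so $u=\pm1$. Therefore $s\mapsto s\mathcal O$ is a bijection from $S$ to the set of right ideals of index $p^2$. Each of these contains $ss^*\mathcal O=p\mathcal O$.

*Counting modulo $p$.* The elements $I=[\sqrt{-3},0]$ and $J=[0,1]$ satisfy $I^2=-3$, $J^2=-1$ and $IJ=-JI$. The span of $1,I,J,IJ$ has index 4 in $\mathcal O$. As $p\ge5$, the ring $\mathcal O/p\mathcal O$ is thus a quaternion algebra over $\mathbb F_p$, hence isomorphic to $\mathrm{Mat}_2(\mathbb F_p)$.

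The proper nonzero right ideals of $\mathrm{Mat}_2(\mathbb F_p)$ correspond to the $p+1$ lines in $\mathbb F_p^2$. Each consists of the matrices with image inside a given line, and has index $p^2$. So $|S|=p+1$.

An element $z\in p\mathcal O$ lies in all $p+1$ ideals $s\mathcal O$. If $z\notin p\mathcal O$ and $p\mid N(z)=zz^*$, then $z$ reduces to a nonzero zero divisor. That is a matrix of rank one, so $z$ lies in exactly one $s\mathcal O$. Finally, if $z=sx$ with $z,s\in M$ and $x\in\mathcal O$, then $x$ is determined by $z$ and $s$, and reduction modulo 2 shows that $x\in M$. ∎

## 4. The spectrum

Fix $n\ge1$.

**Lemma 3.** *For every $v\in V_n$ and every even $q>0$, there is $g\in M$ with $g\cdot0=v$ and $N(g)\equiv1\pmod q$.*

*Proof.* Let $q_0$ be the odd part of $q$. By (1), every class in $V_n$ has a representative in $2R$. Multiplication by $q_0$ permutes the 2-group $V_n$, so $v$ has a representative $t\in2q_0R$. For $a\in1+2R$ put $g_a=[a,\bar at]\in M$. Then
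$$
g_a\cdot0=t,\qquad N(g_a)=|a|^2(1+|t|^2).
$$
In particular, $N(g_1)\equiv1\pmod{2q_0}$.

Suppose $N(g_a)\equiv1\pmod m$ with $m$ even. The difference
$$
|a+m\omega|^2-|a|^2=m(\bar a\omega+a\bar\omega+m)
$$
is an odd multiple of $m$, because $\bar a\omega+a\bar\omega\equiv\omega+\bar\omega=-1\pmod 2$. Since $1+|t|^2$ is odd, one of $g_a$ and $g_{a+m\omega}$ has norm $1$ modulo $2m$. Repeat this doubling until the modulus is $q$. ∎

**Lemma 4.** *Let $h:V_n\to\mathbb C$ have sum zero. For every $v\in V_n$, the series*
$$
\theta_v(\tau)=\sum_{x\in M}h(x\cdot v)\,e(N(x)\tau)
$$
*is a cusp form of weight 2 for a congruence subgroup.*

*Proof.* Extend $x\mapsto h(x\cdot v)$ by zero from $M$ to $\mathcal O$. This function is periodic by Lemma 1, so $\theta_v$ is a modular form by Fact A. It vanishes at $\infty$ because $0\notin M$.

Now let $r\in\mathbb Q$, and let $\gamma\in\mathrm{SL}_2(\mathbb Z)$, with bottom row $(c,d)$, send $\infty$ to $r$. For $\eta>0$ and $\tau=-d/c+i/(c^2\eta)$, we have
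$$
(c\tau+d)^{-2}\theta_v(\gamma\tau)=-c^2\eta^2\,\theta_v(r+i\eta).
$$
So vanishing at the cusp $r$ means that $\eta^2\theta_v(r+i\eta)\to0$ as $\eta\to0$.

Let $q$ be a positive multiple of $2^{n+1}$ with $qr\in\mathbb Z$. Let $\overline M$ be the image of $M$ in $\mathcal O/q\mathcal O$. Grouping terms by residue class gives
$$
\eta^2\theta_v(r+i\eta)=\sum_{x\in\overline M}h(x\cdot v)\,e(rN(x))\ \Bigl(\eta^2\sum_{y\in x+q\mathcal O}e^{-2\pi\eta N(y)}\Bigr).
$$
The expression in parentheses is $q^{-4}$ times a Riemann sum of mesh $q\sqrt\eta$ for the Gaussian integral $\int_{\mathbb R^4}e^{-2\pi N}$. It therefore has a finite limit that does not depend on $x$. It remains to show that the finite sum
$$
F(v)=\sum_{x\in\overline M}h(x\cdot v)\,e(rN(x))
$$
is zero.

Take $g$ from Lemma 3. The map $x\mapsto xg$ permutes $\overline M$, with inverse $x\mapsto xg^*$, and it preserves $N(x)$ modulo $q$. Since $xg\cdot0=x\cdot v$, this substitution gives $F(0)=F(v)$. Thus $F$ is constant on $V_n$.

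On the other hand, $\sum_vF(v)=0$, because each $x$ permutes $V_n$ and $h$ has sum zero. Hence $F=0$. ∎

**Proof of part 2.** Let $Ah=\lambda h$, where $h\neq0$ has sum zero. Choose $v$ with $h(v)\ne0$, and put
$$
C_k=\sum_{x\in M(p^k)}h(x\cdot v)\quad(k\ge0),\qquad C_{-1}=0.
$$
Then $C_0=2h(v)\ne0$. For $k\ge0$,
$$
\lambda C_k=\sum_{x\in M(p^k)}\ \sum_{s\in S}h(sx\cdot v)=C_{k+1}+p\,C_{k-1}.
$$
Indeed, by Lemma 2 the products $sx$ run once through $M(p^{k+1})$, and $p$ more times through its elements divisible by $p$. There are no such elements if $k=0$. For $k\ge1$ they are the elements $pz$ with $z\in M(p^{k-1})$, and $pz$ acts in the same way as $z$.

The recurrence says that
$$
(1-\lambda T+pT^2)\sum_{k\ge0}C_kT^k=C_0 .
$$
Now $C_k$ is the coefficient of $e(p^k\tau)$ in $\theta_v$. By Lemma 4 and Fact B, the power series converges for $|T|<p^{-1/2}$. Since $C_0\neq 0$, the polynomial
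$$
1-\lambda T+pT^2=(1-\alpha_1T)(1-\alpha_2T)
$$
has no zero in this disc. Therefore $|\alpha_1|,|\alpha_2|\le\sqrt p$, and
$$
|\lambda|=|\alpha_1+\alpha_2|\le2\sqrt p .
$$
As $2\sqrt p<p+1$, the eigenvalue $p+1$ is simple and $-(p+1)$ does not occur. So $G_n$ is connected and non-bipartite. ∎

## 5. The algorithm

**Proof of part 4.** The list $S$ and the involution $j\mapsto j^*$ are found by inspecting the $O(p^2)$ pairs $a,b\in R$ with $|a|,|b|\le\sqrt p$. This step does not depend on $n$.

By (1), a vertex with bits $\delta_0,\dots,\delta_{n-1}$ is represented by $t=2(X+Y\omega)$, where $X=\sum_i\delta_{2i}2^i$ and $Y=\sum_i\delta_{2i+1}2^i$. For $s_j=[a,b]$, a bounded number of integer additions and multiplications gives
$$
s_j\cdot t=\frac{(at+b)(a-b\bar t)}{|a-b\bar t|^2}=\frac{2(X'+Y'\omega)}{D}.
$$
Here $X',Y',D$ are integers with $O(n+\log p)$ bits, and $D$ is odd. The neighbor is obtained by computing $X'/D$ and $Y'/D$ modulo $2^n$, interleaving their bits, and keeping the lowest $n$ bits.

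To compute $U/D$ modulo $2^n$, repeat the following step $n$ times: output $\delta=U\bmod2$ and replace $U$ by $(U-\delta D)/2$. Each step costs $O(n+\log p)$ bit operations.

With schoolbook multiplication, the whole query therefore costs $O((n+\log p)^2)$ bit operations once $s_j$ is given. By (3), a lift bit is the top bit of one neighbor query in $G_{n+1}$. ∎

This completes the proof of the theorem.

## 6. A remark on $p=3$

The same proof covers $p=3$ if $\mathcal O$ is replaced by the ring of Hurwitz quaternions, written as follows. Redefine
$$
[a,b]=\begin{pmatrix}a&b\\-2\bar b&\bar a\end{pmatrix},
$$
so that $N=|a|^2+2|b|^2$ and the denominator in (2) becomes $\bar a-2\bar bt$. With $\kappa=(1+2\omega)/3$, the matrices
$$
\mathbf i=[\kappa,\kappa],\qquad \mathbf j=[\kappa,\kappa\omega],\qquad \mathbf k=[\kappa,\kappa\omega^2]
$$
satisfy Hamilton's relations. Let $\mathcal O$ be the $\mathbb Z$-span of $\mathbf i$, $\mathbf j$, $\mathbf k$ and $\tfrac12(-1+\mathbf i+\mathbf j+\mathbf k)=[\omega,0]$. Three points need checking.

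- All entries lie in $\frac13R\subset\mathbb Z_{(2)}[\omega]$. This is enough for Lemma 1 and, after clearing powers of 3, for Section 5.
- The Hurwitz ring satisfies (4), even with constant $1/2$, and it reduces to a quaternion algebra modulo every odd prime. This gives Lemma 2.
- Since $\mathbf k-\mathbf j=[0,1]$, the ring contains every $[a,b]$ with $a,b\in R$. This gives Lemma 3, with $1+2|t|^2$ in place of $1+|t|^2$.

The rest is unchanged, so the theorem holds for every odd prime. The remaining prime $p=2$ is covered by the cubic tower of [KV].
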